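# Dark Matter Induced Proton Decay without Small Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models in which a dark sector loop generates dimension-six proton decay allow TeV mediators only if a product of four Yukawa couplings is below about $10^{-22}$. We remove this requirement. We construct a renormalizable, anomaly-free $U(1)$ gauge theory whose unbroken remnant stabilizes the dark matter and forbids every baryon number violating operator of light fields below dimension twelve. The proton decays as $p\to e^+\bar\nu\bar\nu\bar\nu\bar\nu$, and every diagram contains a loop with the dark matter particle. We obtain the width and the positron spectrum in closed form. With unit couplings, dark sector masses of 1 TeV and a 200 GeV singlet scalar, the partial lifetime is $3\times10^{34}$ yr. Benchmarks with thermal dark matter give $(5\text{–}9)\times10^{32}$ yr. In a fermionic variant, the lifetime has a sharp lower bound that grows as the sixth power of the dark matter mass.

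## I. Introduction

Baryon number $B$ and lepton number $L$ are accidental symmetries of the Standard Model (SM), and $B$ can first be violated at dimension six [1]. The Super-Kamiokande (SK) limit $\tau(p\to e^+\pi^0)>2.4\times10^{34}$ yr [2] places tree level mediators with order-one couplings near the grand unification scale.

Following the scotogenic model of neutrino mass [3], several authors have instead let dark matter (DM) mediate proton decay in a loop [4–6]. Helo, Hirsch and Ota classified the one-loop completions of the dimension-six operators [5]. Kumar and Srivastava [7] obtained such a loop from a global $U(1)_{B+L}$ broken to $Z_4$. Their $Z_4$ stabilizes the DM and forbids tree level decay, and their mediators can lie at the TeV scale. More recently, Câmara identified $B+L$ with a Peccei–Quinn symmetry, with mediators near $10^{12}$ GeV [8].

In these dimension-six models, TeV masses come at a high price. For a common mass $M$, the rate used in Refs. [5,7,8] is

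$$
\Gamma(p\to e^+\pi^0)=\frac{m_p}{32\pi}\Big(1-\frac{m_\pi^2}{m_p^2}\Big)^2|W_0\,\mathcal C_6|^2,\qquad |\mathcal C_6|=\frac{|Y_1Y_2Y_3Y_4|}{96\pi^2M^2},
\tag{1}
$$

with $|W_0|=0.131\ \text{GeV}^2$. The SK limit then requires

$$
|Y_1Y_2Y_3Y_4|<7\times10^{-23}\,(M/\text{TeV})^2 .
\tag{2}
$$

With unit couplings and $M=1$ TeV, the proton would live for 4 ms. In addition, the symmetry of Ref. [7] is anomalous and softly broken, and its gauging was left open.

A second route to low scales is to raise the operator dimension [1,9]. Fonseca, Hirsch and Srivastava built a tree level $\Delta L=3$ model with TeV leptoquarks [10]. For the dimension-nine $\Delta L=3$ operators, unit coefficients require a scale of 12–21 TeV [11]. These models contain no DM. Anomaly-free discrete symmetries that suppress or forbid proton decay are also well known [12,13], including for Dirac neutrinos [14], and we do not claim the discrete group below as new.

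Here we combine the two routes in one gauge theory. To our knowledge, it is the first in which DM induces proton decay with both TeV mediators and order-one couplings. The product in Eq. (2) can be increased by 22 orders of magnitude, the protecting symmetry is exact, and the construction applies to every box diagram of Ref. [5].

Sec. II defines the model and Sec. III gives the proton lifetime. Secs. IV and V discuss DM and collider signatures, and Sec. VI concludes. The appendices contain the fermionic variant, the derivation of the rate, and the anomaly analysis.

## II. Model Framework

We first ask what can survive when $B+L$ is gauged. If all additional fermions acquire masses that respect the unbroken symmetry, that symmetry must leave the electroweak instanton vertex invariant [12]. This vertex has $\Delta B=\Delta L=3$. The allowed values of $\Delta(B+L)$ therefore form a subgroup of the even integers that contains 6, and there are only two such subgroups.

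- All even values are allowed. Dimension-six decay is then permitted, as it is by the $Z_4$ of Ref. [7].
- Only multiples of six are allowed. A nucleon decay that violates $B+L$ must then change $L$ by at least five units.

We take the second option. It still permits dimension-seven operators with $\Delta B=-\Delta L$, which we remove by also conserving $B-L$ modulo 4. The two conditions combine into

$$
\Delta L-5\,\Delta B\equiv0\pmod{12}.
\tag{3}
$$

App. C shows that this is the only anomaly-free selection rule whose leading nucleon decay operator has dimension twelve.

We obtain Eq. (3) by gauging the charge

$$
X=L_e+13L_\mu+L_\tau-5B ,
\tag{4}
$$

which is anomaly free once three right-handed neutrinos $\nu_{1,2,3}$ are included. A scalar $\sigma$ with $X=12$ breaks the symmetry. Tab. I lists the fields.

| Fields | $SU(3)_C\otimes SU(2)_L\otimes U(1)_Y$ | $X$ | $Z_4$ |
|---|---|---|---|
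| $Q_i,\ u_i,\ d_i$ | as in the SM | $-5/3$ | $\omega^2$ |
| $L_e,\ L_\tau,\ e,\ \tau$ | as in the SM | $1$ | $\omega^2$ |
| $L_\mu,\ \mu$ | as in the SM | $13$ | $\omega^2$ |
| $H$ | $(1,2,\frac12)$ | $0$ | $1$ |
| $\nu_1,\ \nu_2$ | $(1,1,0)$ | $1$ | $\omega^2$ |
| $\nu_3,\ \mathcal N_{L,R}$ | $(1,1,0)$ | $13$ | $\omega^2$ |
| $\sigma$ | $(1,1,0)$ | $12$ | $1$ |
| $\phi$ | $(1,1,0)$ | $2$ | $1$ |
| $E_{L,R}$ | $(1,1,-1)$ | $5/6$ | $\omega$ |
| $U_{L,R}$ | $(3,1,\frac23)$ | $5/2$ | $\omega^3$ |
| $S_1$ | $(\bar3,1,\frac13)$ | $5/6$ | $\omega$ |
| $\zeta$ (DM) | $(1,1,0)$ | $1/6$ | $\omega$ |
| $\zeta'$ | $(1,1,0)$ | $25/6$ | $\omega$ |

*Table I. Field content, with $\omega=i$. The fields $H,\sigma,\phi,S_1,\zeta,\zeta'$ are scalars. The last five rows form the dark sector.*

In units of $1/6$, the vacuum expectation value (vev) $v_\sigma$ leaves a $Z_{72}$ gauge symmetry unbroken. Since $13\equiv1\pmod{12}$, it enforces Eq. (3). Its element $e^{3\pi iX}$ generates a $Z_4$ with the same charges as in Ref. [7]. The lightest dark particle, which we take to be $\zeta$, is therefore exactly stable.

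### A. Scalar Sector

Let $t$ be color triality. Assign $D=1$ to $\zeta,\zeta',S_1,U$, assign $D=-1$ to $E$, and assign $D=0$ to all other fields. Every field then satisfies $X-t/3-D/6\in\mathbb Z$. Gauge invariant operators must have $D\equiv0\pmod 6$, so renormalizable ones conserve $D$.

The only $D$-conserving scalar bilinear of dark fields that is not a modulus is $\zeta\zeta'^\dagger$, or its conjugate. It has $X=-4$, and at the renormalizable level only $\phi^2$ can compensate this. A phase-dependent invariant of $\phi$ and $\sigma$ alone needs seven fields. The general potential is thus

$$
V=\sum_i\mu_i^2|\Phi_i|^2+\sum_{i\le j}\lambda_{ij}|\Phi_i|^2|\Phi_j|^2+\big(\lambda\,\zeta\,\zeta'^\dagger\phi^2+\text{h.c.}\big),
\tag{5}
$$

where $\Phi_i$ runs over the six scalars.

Only $H$ and $\sigma$ may acquire vevs. This is guaranteed if the other four scalars have positive $\mu_i^2$ and non-negative quartic couplings, with $\lambda_{\zeta\zeta},\lambda_{\zeta'\zeta'}\ge|\lambda|/2$ and $\lambda_{\phi\phi}\ge|\lambda|$. The reason is the inequality $2|\zeta\zeta'\phi^2|\le\frac12(|\zeta|^4+|\zeta'|^4)+|\phi|^4$. The $U(1)_X$ Goldstone boson is eaten, so no soft breaking is needed.

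The field $\phi$ is a lepton-number-charged scalar of the kind studied in Ref. [15]. Here it couples to right-handed neutrinos.

### B. Fermion Sector

We write $(\psi\chi)$ for the Lorentz scalar formed from two Weyl spinors of equal chirality. Apart from the SM Yukawa terms and the neutrino mass terms below, the charges allow only

$$
\begin{aligned}
-\mathcal L={}&M_U\overline{U_L}U_R+M_E\overline{E_L}E_R+Y_1\overline{U_L}\,\zeta' u+Y_2\,\epsilon^{abc}(U_{Ra}d_b)S^\dagger_{1c}\\
&+Y_3(E_Ru)S_1+Y_4\overline{E_L}\,\zeta^\dagger e+\tfrac12 f_{rs}\,\phi^\dagger(\nu_r\nu_s)+\text{h.c.},
\end{aligned}
\tag{6}
$$

with $r,s=1,2$. The muon cannot appear in these terms. The $Y_i$ are vectors in flavor space, and we align them with the first generation to avoid flavor-changing processes.

We use $S_1$ in place of the $\tilde S_1$ of Ref. [7]. With $\tilde S_1$, both up quarks lie on one fermion line. The resulting bilinear $\epsilon^{abc}(u_au_b)$ vanishes for equal flavors (compare Table V of Ref. [5]), so that arrangement does not give Eq. (1) at leading order.

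Neutrinos are Dirac particles. The doublets $L_{e,\tau}$ couple to $\nu_{1,2}$, while $L_\mu$ couples to $\nu_3$ and $\mathcal N_R$. The terms $\overline{\mathcal N_L}(M_{\mathcal N}\mathcal N_R+h_r\sigma\nu_r)$ make one Dirac fermion heavy and mix $\mathcal N_R$ into the light $\nu_{1,2}$. From now on $f$ refers to these light states.

The only zeros imposed on the light mass matrix are its $(e,3)$ and $(\tau,3)$ entries. Any $3\times3$ matrix can be brought to this form by choosing $\nu_3$ in the kernel of the $e$ and $\tau$ rows. Arbitrary neutrino masses and mixings can therefore be fitted.

## III. Proton Decay

Two properties of the model hold to all orders.

*No $B$-violating operator of light fields exists below dimension twelve.* Counting fermions gives $d\ge\frac92|\Delta B|+\frac32|\Delta L|$ [16]. By Eq. (3), $\Delta B=1$ requires $|\Delta L|\ge5$, and $\Delta B=2$ requires $|\Delta L|\ge2$. Both give $d\ge12$, and $\Delta B\ge3$ gives $d>12$. In particular, $p\to e^+\pi^0$ is exactly forbidden.

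*Every proton decay diagram contains the DM in a loop.* Assign $B=0,-\frac13,-\frac23,-1,-1$ to $E,S_1,U,\zeta',\zeta$ respectively. Then only the $Y_4$ vertex violates $B$, and this vertex contains $\zeta$. A $Z_4$-odd line cannot end on even external particles, so it must close into a loop.

The leading diagram is a pentagon with internal lines $\zeta,E,S_1,U,\zeta'$. It generates

$$
\mathcal L_8=\mathcal C_8\,\mathcal O_6\,\phi^2,\qquad \mathcal O_6=\epsilon^{abc}(u_ad_b)(u_ce),
\tag{7}
$$

$$
|\mathcal C_8|=\frac{|\lambda Y_1Y_2Y_3Y_4|\,M_UM_E}{16\pi^2}\int_0^\infty\frac{z\,dz}{(z+M_U^2)(z+M_E^2)(z+M_{S_1}^2)(z+m_\zeta^2)(z+m_{\zeta'}^2)} .
\tag{8}
$$

An operator of the form (7) also appears in Ref. [8], where the scalar has a vev. Here each $\phi$ must instead convert into two neutrinos, which gives

$$
\mathcal L_{12}=\mathcal C\,\mathcal O_6\,(\nu_1\nu_1)(\nu_2\nu_2),\qquad \mathcal C=\mathcal C_8\,\frac{\det f}{2m_\phi^4}.
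\tag{9}
$$

The width and the positron spectrum of a free proton, derived in App. B, are

$$
\Gamma(p\to e^+4\bar\nu)=\frac{|A\,\beta\,\mathcal C|^2\,m_p^{11}}{2^{19}\cdot4725\,\pi^7},\qquad
\frac1\Gamma\frac{d\Gamma}{dx}=105\,x^2(1-x)^4,
\tag{10}
$$

where $x=2E_e/m_p$. Here $\beta=0.0144(3)(21)\ \text{GeV}^3$ is the lattice proton-to-vacuum matrix element [17], and $A\simeq1.4$ accounts for QCD running. The spectrum has no free parameter and peaks at $E_e=m_p/6\simeq156$ MeV. Numerically,

$$
\tau(p\to e^+4\bar\nu)=7.7\times10^{32}\ \text{yr}\ \left(\frac{\text{TeV}^{-8}}{|\mathcal C|}\right)^2,
\tag{11}
$$

with an uncertainty of about 30% from $\beta$.

Define $G=|\lambda Y_1Y_2Y_3Y_4\det f|$. If all five dark masses equal $M$, the integral in Eq. (8) is $1/(12M^6)$, and

$$
\boxed{\ \tau=\frac{2.8\times10^{34}\ \text{yr}}{G^2}\left(\frac{M}{\text{TeV}}\right)^8\left(\frac{m_\phi}{200\ \text{GeV}}\right)^8\ }
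\tag{12}
$$

This is our main result, and it replaces Eq. (2). For $m_\phi=M=1$ TeV and $G=1$, the lifetime is $10^{40}$ yr.

There is also a bound for an arbitrary dark spectrum. In Eq. (8), we use $M_F/(z+M_F^2)\le1/M_F$ for the two fermions. We then replace the three scalar masses by the smallest one, $m_{\rm DM}=m_\zeta$. The remaining integral is $1/(2m_{\rm DM}^2)$, so

$$
|\mathcal C|\le\frac{G}{64\pi^2M_UM_E\,m_{\rm DM}^2\,m_\phi^4},
$$

$$
\tau\ge\frac{7.9\times10^{32}\ \text{yr}}{G^2}\left(\frac{m_{\rm DM}}{\text{TeV}}\right)^4\left(\frac{M_UM_E}{\text{TeV}^2}\right)^2\left(\frac{m_\phi}{200\ \text{GeV}}\right)^8 .
\tag{13}
$$

We know of no dedicated search for this mode. The inclusive limit is $\tau(N\to e^++\text{anything})>0.6\times10^{30}$ yr [18]. SK finds $\tau(p\to e^+\nu\nu)>1.7\times10^{32}$ yr [19] for the same single-ring topology, but with a harder spectrum. We use the SK number as a yardstick. At the reference masses, Eq. (13) exceeds both numbers for every $G\le1$.

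Modes with an additional pion are subleading. Treating the pion as massless and $W_0$ as constant, we estimate their relative rate as $(W_0m_p/\beta)^2/(768\pi^2)\approx1\%$.

If $f$ has rank one, with nonzero singular value $f_1$, Fermi statistics cancels Eq. (9). The next order in $m_p^2/m_\phi^2$ gives (App. B)

$$
\Gamma_{\text{rank }1}=\frac{m_p^4}{252\,m_\phi^4}\ \Gamma\big|_{\det f\to f_1^2},\qquad
\frac1\Gamma\frac{d\Gamma}{dx}=252\,x^2(1-x)^6 .
\tag{14}
$$

The positron spectrum therefore reveals whether one or two right-handed neutrino flavors take part.

### A. Extension to other one-loop models

The construction applies to any box of Ref. [5] that generates an operator $qqq\ell$ with $\ell$ of electron flavor. Take the loop fields to be complex and distinct. Replace one scalar by two copies, joined by a vertex like the $\lambda$ term of Eq. (5).

Give one loop field $X=1/6$, and fix the other charges vertex by vertex. The assignment closes because $X(qqq\ell)=-4$ and $X(\phi^2)=4$. All SM fields have even $6X$, so all loop fields have odd $6X$ and are $Z_4$-odd. The new fermions are vector-like and add no anomaly. Eq. (3) therefore holds, whatever further couplings the charges allow.

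Let $\mathcal C_6(m^2)$ be the original box coefficient as a function of the chosen scalar mass. Partial fractions give the coefficient of the corresponding dimension-twelve operator:

$$
|\mathcal C|=\frac{|\lambda\det f|}{2m_\phi^4}\left|\frac{\mathcal C_6(m_1^2)-\mathcal C_6(m_2^2)}{m_2^2-m_1^2}\right| .
\tag{15}
$$

## IV. Dark Matter

We now check that order-one couplings are compatible with thermal DM. The results of this section are leading-order analytic estimates. We take

$$
\begin{gathered}
m_{\rm DM}=1\ \text{TeV},\qquad m_{\zeta'}\simeq M_E\simeq M_U\simeq M_{S_1}\simeq2\ \text{TeV},\\
\lambda=Y_1=Y_2=Y_3=1,\qquad Y_4=0.7,\qquad \lambda_{\zeta\phi}=0.62,\qquad \lambda_{H\zeta}=0.02 .
\end{gathered}
\tag{16}
$$

We also assume $v_\sigma\gtrsim10^7$ GeV and a reheating temperature of a few hundred GeV, so that the new gauge boson plays no role. The proton lifetime does not depend on $v_\sigma$.

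**Relic density.** The DM annihilates mainly through $\zeta\zeta^\dagger\to\phi\phi^\dagger$, as in secluded models [20]. The Higgs portal keeps $\phi$ in thermal contact with the SM during freeze-out. The cross section is

$$
\sigma v=\frac{\lambda_{\zeta\phi}^2}{32\pi m_{\rm DM}^2}\simeq4.4\times10^{-26}\ \text{cm}^3/\text{s}.
\tag{17}
$$

This is the value that gives the observed abundance of a complex scalar, twice the value for self-conjugate DM [21]. Annihilation into $e^+e^-$ is $p$-wave and contributes less than 1%. The other dark states are too heavy to coannihilate. Since $\phi$ decays to right-handed neutrinos, the dominant annihilation products are invisible.

**Direct detection.** The DM has no tree level Yukawa coupling to quarks. The Higgs portal [22] gives

$$
\sigma_h=\frac{\lambda_{H\zeta}^2f_N^2m_p^4}{4\pi m_h^4m_{\rm DM}^2}\simeq4\times10^{-48}\ \text{cm}^2
\tag{18}
$$

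for $f_N=0.3$. Exchange of $E$ couples the DM current to the electron current, and vacuum polarization transfers this coupling to protons [23]. At leading logarithmic order,

$$
c_p=\frac{|Y_4|^2}{4(M_E^2-m_{\rm DM}^2)}\,\frac{\alpha}{3\pi}\ln\frac{M_E^2}{Q^2},\qquad
\sigma_\gamma=\Big(\frac{54}{131}\Big)^2\frac{c_p^2m_p^2}{\pi}\simeq8\times10^{-48}\ \text{cm}^2,
\tag{19}
$$

per nucleon in xenon, with $Q\simeq50$ MeV. The interference between the two amplitudes cancels between $\zeta$ and $\zeta^\dagger$. Their sum lies below the LZ limit, which is about $3\times10^{-47}\ \text{cm}^2$ at this mass [24].

**Proton lifetime.** For Eq. (16), the integral in Eq. (8) is $J/(2\ \text{TeV})^6$, where

$$
J=\int_0^\infty\frac{z\,dz}{(z+r)(z+1)^4}=\frac13-\frac r{\delta^4}\Big(\ln\frac1r-\delta-\frac{\delta^2}2-\frac{\delta^3}3\Big)=0.164,
\tag{20}
$$

with $r=1/4$ and $\delta=1-r$. Tab. II gives the resulting lifetimes. Both lie within an order of magnitude of the SK yardstick.

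| | Singular values of $f$ | $m_\phi$ | $\tau(p\to e^+4\bar\nu)$ | Peak of $E_e$ | $\Delta N_{\rm eff}$ |
|---|---|---|---|---|---|
| BP1 | $(1,1)$ | 70 GeV | $9\times10^{32}$ yr | 156 MeV | 0.09–0.16 |
| BP2 | $(1,0)$ | 10 GeV | $5\times10^{32}$ yr | 117 MeV | 0.05–0.08 |

*Table II. Benchmarks based on Eq. (16). In BP2, invisible Higgs decays require $\lambda_{H\phi}\lesssim0.007$.*

The result is also insensitive to physics at a cutoff $\Lambda$. The lowest-dimensional $B$-violating operator of SM fields and $\phi$ has the form (7). A contribution $1/\Lambda^4$ to its coefficient is smaller than the loop once $\Lambda\gtrsim12$ TeV.

**Dark radiation.** Each right-handed neutrino that couples to $\phi$ thermalizes and adds $(10.75/g_{*s})^{4/3}$ to $N_{\rm eff}$. The ranges in Tab. II assume that contact with the SM is lost after $\phi$ becomes non-relativistic but above about 1 GeV, so that $70\lesssim g_{*s}\le106.75$. We have not solved the Boltzmann equations for this decoupling.

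The recent determination $N_{\rm eff}=2.990\pm0.070$ [25] admits BP2 within $2\sigma$. It disfavors BP1 by $2$–$3\sigma$ unless entropy is released later. The rank-one choice in BP2 is technically natural, since the uncoupled neutrino then interacts at low energies only through its Dirac Yukawa coupling. This choice is motivated by cosmology alone, and proton stability does not require it.

## V. Collider Signature

The QCD pair production of $S_1$ and $U$ is the same as for the colored mediators of Ref. [7]. When kinematically open, the decays are

$$
E\to e^-\zeta^\dagger,\qquad U\to u\,\zeta',\qquad \zeta'\to\zeta\phi\phi,\qquad S_1\to\bar u\,\bar E\ \ \text{or}\ \ d\,U .
\tag{21}
$$

Because no coupling in the loop has to be small, both decay chains of $S_1$ can be prompt and have comparable branching ratios. Pair production can then give

$$
pp\to S_1S_1^\dagger\to(\bar u\,e^+\zeta)\,(\bar d\,\bar u\,\zeta^\dagger\,4\bar\nu).
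\tag{22}
$$

The signal is one charged lepton, three jets and missing energy. This process violates $B$ by one unit and involves exactly the couplings in Eq. (9). Ref. [7] quotes a lower bound of order 1 TeV on the colored scalar, which our benchmarks satisfy. We have not recast the LHC searches.

## VI. Conclusions

DM induced proton decay with TeV mediators does not require small Yukawa couplings. An anomaly-free gauge symmetry can contain the $Z_4$ of Ref. [7] together with the anomaly-free part of $B+L$, and can forbid $B$ violation below dimension twelve. The constraint in Eq. (2) is then replaced by Eqs. (12) and (13), which are satisfied with unit couplings.

The model predicts Dirac neutrinos, no $p\to e^+\pi^0$, and single-positron events with a fixed spectrum. The existing SK data could be searched for these events.

The model does not explain the small Dirac Yukawa couplings, the flavor alignment, or the hierarchy between the scalar masses and $v_\sigma$. Its most pressing constraint is $N_{\rm eff}$.

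## Appendix A: Fermionic DM Scenario

In Eq. (1), raising the DM mass from zero to $M$ with the other masses fixed changes the box integral from $1/2$ to $1/6$. The lifetime then changes by only a factor of nine. The following variant has a much stronger link between the two quantities.

Remove $\phi$ and the dark sector of Tab. I, and introduce these fields:

| Field | Type | SM charges | $X$ |
|---|---|---|---|
| $N$ (DM) | Majorana fermion | $(1,1,0)$ | $0$ |
| $\eta$ | scalar | $(1,1,0)$ | $1$ |
| $\psi$ | Dirac fermion | $(1,1,0)$ | $2$ |
| $R$ | scalar | $(3,2,\frac16)$ | $1/3$ |
| $F$ | Dirac fermion | $(3,2,-\frac56)$ | $4/3$ |

These five fields are odd under the exact parity $(-1)^{3X+2s}$, where $s$ is the spin, and all other fields are even. Their Yukawa couplings are

$$
\begin{aligned}
-\mathcal L={}&y_r\,\eta^\dagger(N\nu_r)+y'_r\,\eta\,\overline{\psi_L}\nu_r+Y_1R^\dagger(\psi_LQ)\\
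&+Y_2\,\epsilon^{abc}\epsilon_{ij}R_a^i(F^j_{Rb}u_c)+Y_3\,\overline{F_L}R\,e+\text{h.c.}
\end{aligned}
\tag{A1}
$$

We integrate out the loop fields at Euclidean momentum $k$, with $D_i=1/(k^2+m_i^2)$ and overall signs dropped. Write $\nu_y=y_r\nu_r$ and $\nu_{y'}=y'_r\nu_r$.

1. Exchange of $N$ gives $a\,\eta^{\dagger2}$, with $a=\frac12m_ND_N(\nu_y\nu_y)$.
2. Exchange of $F$ gives $Y_2Y_3M_FD_F\,\epsilon^{abc}\epsilon_{ij}R^i_aR^j_b(u_ce)$.
3. Exchange of $\psi$ and $R$ replaces each $R$ by $Y_1D_RD_\psi\,\eta\,(Q\,k{\cdot}\sigma\,\nu_{y'})$.

We use $(Q\,k{\cdot}\sigma\,\nu)(Q'\,k{\cdot}\sigma\,\nu)=\frac12k^2(QQ')(\nu\nu)$ and $\epsilon^{abc}\epsilon_{ij}(Q^i_aQ^j_b)=2\epsilon^{abc}(u_{La}d_{Lb})$. Steps 2 and 3 then give $b\,\eta^2$, with

$$
b=Y_1^2Y_2Y_3M_F\,k^2D_FD_R^2D_\psi^2\,(\nu_{y'}\nu_{y'})\,\epsilon^{abc}(u_{La}d_{Lb})(u_ce).
\tag{A2}
$$

Closing the $\eta$ loop gives $2\int\frac{d^4k}{(2\pi)^4}\,a\,b\,D_\eta^2$. The product of four neutrino fields contains all four Grassmann components, so

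$$
(\nu_y\nu_y)(\nu_{y'}\nu_{y'})=(y_1y_2'-y_2y_1')^2(\nu_1\nu_1)(\nu_2\nu_2).
$$

We thus obtain Eq. (9), with a left-handed $ud$ pair and

$$
|\mathcal C|=\frac{G'\,m_NM_F}{16\pi^2}\int_0^\infty\frac{z^2\,dz}{(z+m_N^2)(z+m_\eta^2)^2(z+m_\psi^2)^2(z+M_R^2)^2(z+M_F^2)},
\tag{A3}
$$

where $G'=|Y_1^2Y_2Y_3(y_1y_2'-y_2y_1')^2|$. The hadronic matrix element is now $\alpha$, and $|\alpha|=0.0144\ \text{GeV}^3$ as well [17], so Eqs. (10) and (11) still apply.

Since $N$ is the lightest dark particle, the integral is at most $M_R^{-4}M_F^{-2}\int z^2dz/(z+m_N^2)^5=1/(12m_N^4M_R^4M_F^2)$. Hence

$$
\tau\ge\frac{2.8\times10^{36}\ \text{yr}}{G'^2}\left(\frac{m_{\rm DM}}{100\ \text{GeV}}\right)^6\left(\frac{M_R}{2\ \text{TeV}}\right)^8\left(\frac{M_F}{2\ \text{TeV}}\right)^2 .
\tag{A4}
$$

The bound is saturated for $m_\eta\simeq m_\psi\simeq m_N\ll M_R,M_F$. For $G'\le1$ and 2 TeV colored mediators, any DM mass above 20 GeV keeps the lifetime above the SK yardstick. We do not analyze the relic density or the flavor constraints of this variant. Eq. (A4) holds independently of them.

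## Appendix B: Computation of Proton Decay Rate

**Loop.** Setting any one of $Y_1,\dots,Y_4,\lambda$ to zero restores baryon number, so all five vertices must occur. Together they supply all the external legs of Eq. (7). The pentagon is therefore the only one-loop diagram.

The two vertices on each fermion line couple to opposite chiralities, so only the mass term of each propagator contributes. At zero external momentum, exchange of $U$ and $E$ gives

$$
Y_1Y_2M_UD_U\,\epsilon^{abc}(u_ad_b)\,S^\dagger_{1c}\,\zeta',\qquad Y_3Y_4M_ED_E\,(u_ce)\,S_1^c\,\zeta^\dagger .
\tag{B1}
$$

These contract with $\lambda\zeta\zeta'^\dagger\phi^2$ in exactly one way. Using $\int d^4k/(2\pi)^4=\int z\,dz/(16\pi^2)$ with $z=k^2$ gives Eq. (8).

Next, diagonalize the symmetric matrix $f$. The field equation gives $\phi=-\sum_rf_r(\nu_r\nu_r)/(2m_\phi^2)$. Squaring this and using $(\nu_r\nu_r)^2=0$ gives Eq. (9).

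**Amplitude.** The constant $\beta$ is defined by $\langle0|\epsilon^{abc}(u_ad_b)u_c|p\rangle=\beta P_Ru_p$ at a scale of 2 GeV. The leading-logarithm running [26] is

$$
A=\Big[\frac{\alpha_s(2\,\text{GeV})}{\alpha_s(m_b)}\Big]^{6/25}\Big[\frac{\alpha_s(m_b)}{\alpha_s(m_t)}\Big]^{6/23}\Big[\frac{\alpha_s(m_t)}{\alpha_s(M)}\Big]^{2/7}\simeq1.4 .
\tag{B2}
$$

We neglect the lepton masses. Each neutrino bilinear gives $2\langle ij\rangle$, with $|\langle ij\rangle|^2=s_{ij}=(p_i+p_j)^2$. For proton momentum $P$, the spin-averaged squared amplitude is

$$
\overline{|\mathcal M|^2}=16\,|A\beta\,\mathcal C|^2\,(P\cdot p_e)\,s_{12}s_{34}.
\tag{B3}
$$

The two identical pairs contribute a symmetry factor $1/4$.

**Phase space.** Let $q=P-p_e$, and set $s_{12}=aq^2$ and $s_{34}=bq^2$. Splitting the four neutrinos into two pairs and integrating over angles gives

$$
d\Phi_4=\frac{q^4}{2048\pi^5}\sqrt{(1-a-b)^2-4ab}\ da\,db .
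\tag{B4}
$$

The substitution $a=uv$, $b=(1-u)(1-v)$ covers the physical region twice. Both the square root and the Jacobian equal $|u-v|$. The moments are therefore

$$
\begin{aligned}
I_{mn}&\equiv\int da\,db\,\sqrt{(1-a-b)^2-4ab}\ a^mb^n\\
&=B(m+3,n+1)\,B(m+1,n+1)-B(m+2,n+1)^2,
\end{aligned}
\tag{B5}
$$

where $B$ is the Euler beta function. In particular,

$$
I_{11}=\frac1{720},\qquad I_{21}=\frac1{3600},\qquad I_{31}=\frac1{12600},\qquad I_{22}=\frac1{25200}.
$$

The positron measure is $m_p^2\,x\,dx/(16\pi^2)$. Also $P\cdot p_e=m_p^2x/2$ and $q^2=m_p^2(1-x)$. Collecting all factors,

$$
\frac{d\Gamma}{dx}=\frac{1}{2m_p}\cdot\frac{16}{4}|A\beta\,\mathcal C|^2\cdot\frac{m_p^2x}{16\pi^2}\cdot\frac{m_p^2x}{2}\cdot\frac{m_p^8(1-x)^4}{2048\cdot720\,\pi^5}.
\tag{B6}
$$

Since $\int_0^1x^2(1-x)^4dx=1/105$, this gives Eq. (10). Corrections from the $\phi$ propagators are of relative order $m_p^2/m_\phi^2$.

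**Rank one.** With four identical neutrinos, three pairings contribute:

$$
T_1=\langle12\rangle\langle34\rangle,\qquad T_2=\langle13\rangle\langle42\rangle,\qquad T_3=\langle14\rangle\langle23\rangle .
$$

The Schouten identity gives $\sum_iT_i=0$. Expanding the $\phi$ propagators to the next order replaces $\det f\;T_1$ by $f_1^2\sum_iw_iT_i/m_\phi^2$. Here $w_1=s_{12}+s_{34}$, and $w_2,w_3$ are defined likewise, so that $\sum_iw_i=q^2$. The same identity implies

$$
\Big|\sum_iw_iT_i\Big|^2=|T_1|^2(w_1-w_2)(w_1-w_3)+\text{cyclic}.
\tag{B7}
$$

We have $w_2-w_3=2(p_1-p_2)\cdot(p_3-p_4)$. The angular average of $(p_1-p_2)^\mu(p_1-p_2)^\nu$ is $(K^\mu K^\nu-K^2g^{\mu\nu})/3$, with $K=p_1+p_2$, and similarly for the other pair. It follows that

$$
\big\langle(w_1-w_2)(w_1-w_3)\big\rangle=\tfrac19\big(20w_1^2-13w_1q^2+2q^4-2s_{12}s_{34}\big).
\tag{B8}
$$

With the weight $|T_1|^2=s_{12}s_{34}$, Eq. (B5) gives $\langle w_1\rangle=\frac25q^2$, $\langle w_1^2\rangle=\frac6{35}q^4$ and $\langle s_{12}s_{34}\rangle=\frac1{35}q^4$. Eq. (B8) then averages to $\frac2{105}q^4$.

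There are three equal terms in Eq. (B7), and the symmetry factor is $1/24$ in place of $1/4$. Eq. (B6) is therefore multiplied by $q^4/(105m_\phi^4)$. Since $\int_0^1x^2(1-x)^6dx=1/252$, Eq. (14) follows.

## Appendix C: Anomalies and Residual Symmetries

**Cancellation.** The fermions $E,U,\mathcal N$, and those of App. A, are vector-like or neutral and do not contribute. Including $\nu_{1,2,3}$, the remaining fermions are vector-like under $SU(3)_C\otimes U(1)_X$. The $SU(3)_C^2X$, $X^3$ and gravitational anomalies therefore vanish.

The $YX^2$ anomaly vanishes because $\sum_LY=\sum_RY$ separately for the quarks and the leptons of each family. The $SU(2)_L^2X$ and $Y^2X$ anomalies are both proportional to

$$
9\cdot\left(-\tfrac53\right)+1+13+1=0 .
\tag{C1}
$$

**Uniqueness.** Consider an unbroken symmetry that acts on the SM fields and right-handed neutrinos through $B$ and $L$. The allowed pairs $(\Delta B,\Delta L)$ form a subgroup of $\mathbb Z^2$. Anomaly freedom requires this subgroup to contain $(3,3)$.

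If the nucleon can decay, the subgroup contains some $(1,n)$, where $n$ is odd by Lorentz invariance. Choose $|n|$ minimal. The cases $n=\pm1$ allow operators of dimension six or seven.

For $|n|\ge3$, the subgroup contains the nonzero element $3(1,n)-(3,3)=(0,3n-3)$. Its elements with $\Delta B=0$ are thus the multiples of some $(0,k)$, where $k$ divides $3n-3$. Minimality of $|n|$ requires $k\ge2|n|$. For $|n|\le5$, the complete list of solutions is:

| Selection rule | Lowest dimension | Preserves $B+L$ modulo 6 |
|---|---|---|
| $\Delta L\equiv3\Delta B\pmod 6$ | 9 | no |
| $\Delta L\equiv-3\Delta B\pmod{12}$ | 10 | no |
| $\Delta L\equiv5\Delta B\pmod{12}$ | 12 | yes |
| $\Delta L\equiv-5\Delta B\pmod{18}$ | at least 13 | no |

The operators of dimension 9 and 10 are given in Refs. [1,10], and the operator of dimension 12 is Eq. (9).

In the last row, a dimension-twelve operator would consist of three quark fields and five conjugate lepton fields. Let $n_Q$ and $n_L$ count the doublets among them. Invariance under $SU(2)_L$ requires $n_Q+n_L$ to be even. Lorentz invariance requires the number of left-handed spinors, $n_Q+5-n_L$, to be even. These two conditions are incompatible.

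Finally, $|n|\ge7$ implies $d\ge15$. Eq. (3) is therefore the only such rule with leading dimension twelve. Among the rules that forbid dimensions six and seven, it is also the lowest-dimensional one that preserves the anomaly-free subgroup of $B+L$.
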